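# Non-canonical and non-terminal singularities of the universal compactified Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-canonical and non-terminal loci of the universal compactified Jacobian in every degree, every genus at least three, and every characteristic other than 2 and 3. Both loci are non-empty, which corrects a theorem of Casalaina-Martin, Kass and Viviani. In characteristics 2 and 3 the space is not even log terminal. Outside these characteristics, we deduce that the compactification over pseudostable curves has terminal singularities.

## Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. The universal compactified Jacobian $\pi:\bar J_{d,g}\to\overline M_g$ of Caporaso [Ca] and Pandharipande [Pa] parametrizes pairs $(C,I)$, where $C$ is a stable curve of genus $g$ and $I$ is a polystable torsion-free sheaf of rank one and degree $d$. We assume $g\ge3$, which is the range in which the general fibre is a Jacobian. Discrepancies are taken over all divisorial valuations.

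The main theorem of Casalaina-Martin–Kass–Viviani [CMKV, Thm. A] asserts that $\bar J_{d,g}$ is canonical if $p=0$ and $g\ge4$. Bini–Fontanari–Viviani [BFV, Thm. 1.4] had asserted this when $\gcd(d+1-g,2g-2)=1$. **These statements are false**: one eigenvalue at an elliptic tail was inverted (Remark 4.2). We replace them by an exact description, valid also in positive characteristic.

An *elliptic tail* of $C$ is an irreducible subcurve of arithmetic genus one meeting the rest of $C$ in one point. An *elliptic tail automorphism* is one that is the identity outside such a tail. Let $Z_n\subset\bar J_{d,g}$ be the closed set of pairs $(C,I)$ such that $I$ is preserved by an elliptic tail automorphism of order $n$.

**Theorem A.** *Assume $p\neq2,3$. For all $g\ge3$ and $d\in\mathbb Z$, the variety $\bar J_{d,g}$ is $\mathbb Q$-Gorenstein, and:*

1. *its non-terminal locus is $Z_2$, which has codimension two;*
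2. *its non-canonical locus is $Z_6$, which is non-empty of codimension three;*
3. *its smallest discrepancy is $-1/3$.*

No bound on $p$ in terms of $g$ is required, so wild automorphism groups of arbitrarily large order are allowed. The hypothesis on $p$ is sharp.

**Theorem B.** *For all $g\ge3$ and $d\in\mathbb Z$, the variety $\bar J_{d,g}$ is not log terminal if $p=3$, and not log canonical if $p=2$.*

We do not decide whether it is log canonical when $p=3$.

A stronger form of the assertion in [CMKV] becomes true after changing the compactification. Let $\bar J^{ps}_{d,g}$ be the normalized moduli space of the same kind of sheaves on Schubert's pseudostable curves [Sc], which have cusps in place of elliptic tails (see [BFMV]).

**Corollary C.** *Assume $p\neq2,3$. For all $g\ge3$ and $d\in\mathbb Z$, the space $\bar J^{ps}_{d,g}$ has terminal singularities.*

The applications in [BFV] and [CMKV] therefore survive.

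**Corollary D.** *Assume $p\ne2,3$. Every pluricanonical form on the smooth locus of $\bar J_{d,g}$ is regular on every smooth birational model. In particular, for $p=0$, the descriptions of the Kodaira dimension, Iitaka fibration and birational maps in [CMKV, Cor. C, Cor. D] hold.*

For tame inertia we use the method of Reid–Tai and Harris–Mumford [HM]. For wild inertia we first bound the contribution of the curve by traces of quadratic differentials, and that of the Jacobian by its Néron model. Noether's formula then leaves only very small groups. To treat these we adapt Yasuda's idea [Y1] of weighing a lattice index against the number of parameters of a wild torsor. The invariant $D(\theta)$ below is his, and wild permutation quotients were studied in [Y2]. Base change conductors were computed through Noether's formula in [EHN].

Section 1 fixes notation. Section 2 studies $p$-groups acting on quadratic differentials, and Section 3 estimates discrepancies along arcs. Section 4 gives the examples, including Theorem B. Section 5 proves the remaining results. The appendix contains a criterion for wild quotients to be log canonical.

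## 1. Preliminaries

### 1.1. Stable forms and inertia

Write $\bar J=\bar J_{d,g}$. Étale locally, $\overline M_g=S/H$ and $\bar J=J_S/H$. Here $S$ is smooth, affine and étale over $\overline{\mathcal M}_g$, with simple normal crossing boundary $\Delta$. The group $H$ is finite, and $J_S\to S$ is the relative compactified Jacobian, with fibres of dimension $g$. Stabilizers in $H$ act faithfully on the corresponding curves. At a curve $C$, the fibres of $\Omega_S$ and $\Omega_S(\log\Delta)$ are
$$H^0(\Omega_C\otimes\omega_C)\qquad\text{and}\qquad V(C):=H^0(\omega_C^2).$$

We use the local results [CMKV, Thm. B and §7.1], which the error does not affect. In every characteristic, $J_S$ is formally a product of an affine space and a cographic toric variety, and it is Gorenstein and terminal.

Over points of $S$ of codimension at most one, a fibrewise dense open subset of $J_S$ is a torsor under the generalized Jacobian. Hence $K_{J_S}$ is the pull-back of $K_S+\lambda=14\lambda-2\delta$. Since $\operatorname{Aut}(C)$ acts faithfully on the generalized Jacobian [DM, Thm. 1.13], no non-trivial element of $H$ fixes a divisor of $J_S$. Thus $K_{\bar J}=\pi^*(14\lambda-2\delta)$ is $\mathbb Q$-Cartier, as in [BFV, Thm. 1.5].

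We call local generators of $K_S$ and $K_{J_S}$ *stable forms*. For a divisor $E$ over $\overline M_g$ or $\bar J$, let $A(E)$ be one plus the order of a stable form along $E$, and let $\delta(E)$ be the order of an equation of $\Delta$. Over $\bar J$, the discrepancy of $E$ is $A(E)-1$.

Suppose $F$ extends $E$ to a finite separable field extension, with ramification index $e_F$. Then
$$1+\operatorname{ord}_F(\text{stable form})=e_FA(E)+\mathfrak d,\qquad \mathfrak d:=\operatorname{ord}_F(\text{different})-e_F+1\ge0.\tag{1.1}$$
The *inertia group* of $E$ is the inertia group $G\subset H$ of such an $F$ over $S$ or $J_S$. It fixes the centre of $F$ pointwise. We write $G=P\rtimes\langle\tau\rangle$, where $P$ is a $p$-group (trivial if $p=0$) and $\tau$ has order $e$ invertible in $k$.

### 1.2. Conductors

Put $O=k[[t]]$ and $K=k((t))$. Normalize valuations on finite extensions by $v(t)=1$. The *index* of an inclusion of lattices is the valuation of its determinant.

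Let $X/K$ be a smooth curve of genus $g$, with minimal regular model $\mathcal X$. We use the following invariants:

- $\delta$ is the total thickness of the nodes of the stable model;
- $c$ is the index of the stable Hodge lattice in the lattice of Néron differentials;
- $f=2g-b_1(\mathcal X_k)+\operatorname{Sw}H^1(X_{\bar K})$ is the conductor of the Jacobian;
- $b$ is the number of components of $\mathcal X_k$;
- $\xi=\omega_{\mathcal X}^2-\omega_{\rm st}^2$ is the normalized difference of the self-intersections of the dualizing sheaves of the two models.

By [Sa, Thm. 1], Deligne's discriminant, which compares $\det R\Gamma(\omega_{\mathcal X})^{12}$ with $\langle\omega_{\mathcal X},\omega_{\mathcal X}\rangle$, has order $f+b-1$. On the stable model its order is $\delta$. By [LLR, Thm. 3.1], $\det R\Gamma(\omega_{\mathcal X})$ is the determinant of the Néron lattice. Subtracting gives $12c=\xi+f+b-1-\delta$, that is,
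$$12(c+\delta)=f+\epsilon,\qquad \epsilon:=\xi+b-1+11\delta.\tag{1.2}$$

**Lemma 1.1.** *We have $\epsilon\ge0$. If $p=5$, $\delta>0$, $f\le12$, and stable reduction requires a wild extension, then $\epsilon>1$.*

*Proof.* Consider any Gorenstein model with nef dualizing sheaf $\omega$. Stable pluricanonical forms are regular on the normalization of its base change. So, on a common resolution, $\omega-\omega_{\rm st}$ is an effective vertical divisor. Intersecting with $\omega+\omega_{\rm st}$ gives $\omega^2\ge\omega_{\rm st}^2$. In particular $\xi\ge0$.

For the second claim we may assume $\mathcal X_k=aY$ with $Y$ integral. Then $p_a(Y)\ge2$.

Suppose $\mathcal X_k$ has a point $z$ of multiplicity at least three. Adjoin $t^{1/3}$ and blow up the resulting triple point. The new model is Gorenstein, with dualizing sheaf $\omega(-Z)$ and $Z^2=-3$. This sheaf is nef, since $\binom{\operatorname{mult}_zY}{2}\le p_a(Y)$ implies $\operatorname{mult}_zY\le2p_a(Y)-2$. Hence $\xi\ge1$ and $\epsilon>1$.

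If there is no such point and $a=2$, then $Y$ is smooth and the reduction is tame. So $a=1$, and each singularity has an equation $y^2=\phi(x)$, with $\phi$ Eisenstein of some degree $n\le f+1$. Wildness forces $n=5$ or $10$ at some point. The annulus $0<v(x)<1/n$ then lifts to one or two annuli of thickness $1/10$. These lie in the stable skeleton, since they separate pieces of positive genus or lie on a loop. Thus $11\delta>1$. ∎

## 2. Quadratic differentials as modular representations

In this section $p\ge5$. Let $V$ be a representation of a $p$-group $P$, and let $\mathfrak n\subset\operatorname{Sym}V$ be the ideal generated by $V$. Call a homogeneous polynomial $z$ *split* if $z^{p-1}\notin\mathfrak n^{[p]}$. Examples are polynomials with squarefree leading monomial, and quadrics of rank at least two. Call $V$ *good* if some trace $\sum_{\sigma\in P}\sigma R$ is split. The formal properties of this notion are in Lemma A.1.

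**Lemma 2.1.** *Let $P\neq1$ act faithfully on a smooth curve $Y$ of genus $h\ge2$, preserving a reduced divisor $B$. Then $H^0(\omega_Y^2(B))$ is good, unless $|P|=5$, $Y$ is the curve $y^5-y=x^2$, and $B\subset\{\infty\}$.*

*Proof.* If $|P|<2h-2+\deg B$, evaluation on a general orbit surjects onto $kP$, which has a non-zero linear trace. Assume the opposite inequality.

Each branch point contributes at least $\frac85|P|$ to the Riemann–Hurwitz formula. Therefore $Y/P=\mathbb P^1$, with a single branch point. The inertia groups generate the $p$-group $P$, so a single point $\infty$ lies above it. The other orbits are free, whence $B\subset\{\infty\}$. In terms of the lower ramification groups,
$$2h=\sum_{i\ge2}(|P_i|-1).$$
Put $L_n=H^0(n\infty)$, $Q=P_2$ and $q=|Q|$. An invariant differential identifies $H^0(\omega_Y^2)$ with $L_{4h-4}$.

*Case 1: $P=Q$.* Here $2h\ge q-1$. Evaluation on a free orbit maps $L_{4h-4}$ onto a left ideal of $kP$ of colength at most $h^0(3\infty)\le2$. This ideal contains $a=(\sigma-1)^2$, for $\sigma$ of order $p$. The Gram matrix of the quadric $\sum_\gamma(\gamma a)^2$ is multiplication by $\sigma^{-2}(\sigma-1)^4$, of rank $q(p-4)/p$. This is at least two unless $q=5$. If $q=5$, then $h=2$ and we obtain the stated exception.

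*Case 2: $W=P/Q\ne1$.* The structure used in the next paragraph is familiar from [LM].

The curve $Y/Q$ is rational, and $W$ acts on it by translations $x\mapsto x+\alpha$. Let $m$ be maximal with $P_m=Q$, and choose $Q'\supset P_{m+1}$ of index $p$ in $Q$. Then $P/Q'$ is a central extension of $W$ by $\mathbb Z/p$. It acts on
$$Y/Q':\ y^p-y=x^m+\cdots$$
with lower jumps $1$ and $m$. A maximal isotropic subgroup of $W$ for the commutator pairing has order $pl_0$, where $l_0$ is a power of $p$ and $|W|\le p^2l_0^2$. Hasse–Arf, applied to its abelian preimage, gives $m=pl+1$ with $l_0\mid l$. The action therefore has the form
$$x\mapsto x+\alpha,\qquad y\mapsto y+\beta x^l+(\text{lower powers of }x),\qquad\beta^p=\alpha.$$

On $Y$, the pole orders of $x$ and $y$ are $q$ and $lq+q/p$, and $2h\ge(q-1)pl$. Put $w=\lceil2h/q\rceil+1$. Then $w\ge(p-1)l$. Moreover $(w+1)q+2q/p\le4h-4$, because $3q+2q/p+3\le5(q-1)\le2h$. Filter $L_{4h-4}$ by
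$$U_0=k[x]\cap L_{4h-4}\ \subset\ U_0+L_{wq-1}\ \subset\ U_0+L_{(w+1)q-1}\ \subset\ L_{4h-4}.$$
The four graded pieces have the following properties.

- $U_0$ contains $X_i=x^i$ for $i\le2(p-1)l-1$.
- The second piece contains $kQ/\mathrm{socle}$, since $L_{2h+q-1}$ surjects onto the functions on a free $Q$-orbit.
- The third contains the submodule $U_1$ with basis $x^{w-jl}y^j$, $1\le j\le p-1$.
- The fourth contains the submodule $U_2$ with basis $x^{w+1-jl}y^j$, $j=1,2$.

On $U_1$ and $U_2$ the action is simply $y\mapsto y+\beta x^l$. By Lemma A.1(a)–(c), it suffices to show that $U_0\oplus U_1\oplus U_2$ is good for $W$.

Put $s=2l_0-1$, and write $N=|W|/p-1=sa+r$ with $0\le r<s$. Let $a_0<\dots<a_{s-1}$ enumerate $\{a,\dots,a+s\}\setminus\{a+s-r\}$. Since $a\le(p-1)l_0$, the determinant
$$R=\det(X_{a_i+j})_{0\le i,j<s}$$
lies in $\operatorname{Sym}^sU_0$. It is the image of $\bigwedge_i x^{a_i}$ under a translation-equivariant map, because $\bigwedge_{j<s}x^j$ is invariant. Its translate thus has degree $N$ in $\alpha$, with leading coefficient
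$$\det\binom{a_i}{j}\cdot\det(X_{i+j})=\binom sr\det(X_{i+j}).$$
The binomial coefficient is non-zero by Lucas' theorem. The determinant has lexicographic leading monomial $X_{2s-2}\cdots X_2X_0$.

Multiply $R$ by the last basis vectors of $U_1$ and $U_2$. The translate of the product has degree $pN+(p-2)+1=|W|-1$ in $\beta$, and its leading coefficient is split. Finally, $\sum\beta^i$ vanishes for $i<|W|-1$ and is non-zero for $i=|W|-1$. So the trace of the product is split. ∎

Call a tail *special* if $p=5$, it is the curve $y^5-y=x^2$ attached at $\infty$, and its stabilizer in $P$ acts non-trivially on it. On such a tail,
$$H^0(\omega^2(2\infty))=\langle1,y,y^2,y^3\rangle dx^2\oplus\langle x\rangle dx^2.\tag{2.1}$$
Up to a scalar, the quadratic residue is the coefficient of $y^3$.

**Theorem 2.2.** *Let $C$ be stable of genus $g\ge3$. Then $V(C)$ is good for every $p$-group $P\subset\operatorname{Aut}(C)$.*

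*Proof.* Let $(C_v,B_v)$ be the pointed normalized components, and $\mathcal N$ the set of nodes. Quadratic residues give
$$0\to\bigoplus_vV_v\to V(C)\to k^{\mathcal N}\to0,\qquad V_v=H^0(\omega_{C_v}^2(B_v)).\tag{2.2}$$
An element of $P$ fixing all nodes fixes their branches, so it acts trivially on components of genus at most one. For each other component, let $P_v$ be the group induced on $C_v$ by its stabilizer.

Suppose there are no special tails. On the associated graded of (2.2), enlarge $P$ by $\prod P_v$, with $P_v$ acting on $V_v$ only. The quotient by $\prod P_v$ acts faithfully on $\mathcal N$. Choose split $P_v$-traces $z_v$ by Lemma 2.1, compatibly along orbits. Then $\prod z_v$ is an invariant split trace for $\prod P_v$, and Lemma A.1(a), (b), (d) apply.

Suppose next that there are special tails, no two adjacent. Restriction from $V(C)$ to the sum of their spaces (2.1) is surjective. The first summand of (2.1) is good by Lemma A.1(c), and replaces $V_v$. The second summands form the permutation module on these tails, and replace their nodes in $k^{\mathcal N}$. The preceding argument applies.

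Finally, suppose $C$ consists of two special tails. Enlarge $P$ to $(\mathbb Z/5)^2$. Let $X\in V(C)$ restrict to a non-zero multiple of $y^3dx^2$ on each tail. Its translates are $X+U(\alpha)+U'(\alpha')$, where $U$ and $U'$ are cubic polynomials in $\alpha,\alpha'\in\mathbb F_5$. Hence
$$\operatorname{Tr}X^4=6\sum_\alpha U(\alpha)^2\sum_{\alpha'}U'(\alpha')^2.$$
Each sum is a non-zero multiple of $9Y_1^2+6Y_0Y_2$, where $Y_i=y^idx^2$ on the corresponding tail. The product is split. ∎

Proposition A.2 and (1.1) now give the following.

**Corollary 2.3.** *Every divisor $E'$ over $\overline M_g$ satisfies $A(E')\ge\delta(E')$.*

For a nilpotent operator $\theta$ on $V(C)$, put $D(\theta)=\sum_{i\ge1}\operatorname{rank}\theta^i$. A Jordan block of size $r$ contributes $\binom r2$, and $D$ is superadditive in exact sequences.

Let $\Gamma$ be the dual graph of $C$. For $Q\subset P$, let $n(Q)$ be the codimension of the $Q$-invariants in
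$$H^1(\Gamma,\mathbb Q_2)^{\oplus2}\oplus\bigoplus_vH^1(C_v,\mathbb Q_2).$$
This representation has rational character.

**Lemma 2.4.** *Let $P=\langle\sigma\rangle$ have order $p$. Then $n(P)\ge p-1$ and $D(\sigma-1)\ge\binom{p-2}2$. For $p=5$, more precisely:*

1. *if $\sigma$ acts only on one special tail, then $n(P)=4$ and $D(\sigma-1)\ge6$;*
2. *otherwise $n(P)\ge8$ and $D(\sigma-1)\ge9$.*

*Proof.* Suppose $\sigma$ moves a node. Then (2.2) gives a block of size $p$. By stability, $\sigma$ acts non-trivially on $H^1(\Gamma)$ or moves a component of positive genus. So $n(P)\ge2(p-1)$.

Otherwise $\sigma$ acts only on components of genus at least two. By Riemann–Hurwitz, each contributes a positive multiple of $p-1$ to $n(P)$. The contribution equals $p-1$ only for $y^p-y=x^2$. The proof of Lemma 2.1 gives a block of size at least $p-2$. For $p=5$ it gives a block of size $5$, unless the component is a special tail. One special tail gives a block of size $4$ by (2.1). A second gives a further block of size $3$ in its space $V_v$. ∎

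## 3. Discrepancies along arcs

We work on $S/H$. Let $M^\circ\subset S/H$ be the locus of smooth curves without automorphisms, and let $J^\circ$ be its preimage in $J_S/H$.

### 3.1. Charts

A *chart* of $X=M^\circ$ or $J^\circ$ is a smooth affine $O$-scheme $\mathcal U$, with non-empty irreducible special fibre, together with an étale map $\mathcal U_K\to X_K$. We require that the induced map to $S/H$ extend over $\mathcal U$. Charts may be shrunk étale locally around the generic point of the special fibre. Let $a(\mathcal U)$ be the order along that fibre of a stable form, viewed as a relative top form.

If $z$ is an equation of $E$ on a smooth model, then $\{z=t^mw,\ w\text{ invertible}\}$ is a chart with $a=mA(E)$. For $E$ over $\bar J$ we take $m=1$ and call the chart $\mathcal U_E$.

Assume from now on that the inertia group $G$ of $E$ is non-trivial. Then $E$ restricts to a multiple $mE'$ of a divisorial valuation over $\overline M_g$. So $\mathcal U_E$ maps to a chart $\mathcal V_E$ of $M^\circ$ with $a(\mathcal V_E)=mA(E')$.

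The next lemma substitutes for generic smoothness. Its proof uses the passage from cylinders of arcs to divisors, as in [ELM].

**Lemma 3.1.** *Let $h:\mathcal U\to\mathcal V$ be a morphism of smooth finite type $O$-schemes, smooth on generic fibres, and let $x\in\mathcal U(O)$. There are sections $s$ arbitrarily close to $h(x)$ with the following property. Some smooth $O$-scheme $\mathcal W\to\mathcal U$, with non-empty special fibre, has generic fibre open in $h^{-1}(s)_K$, and a generator of $\omega_{\mathcal U}\otimes h^*\omega_{\mathcal V}^{-1}$ has order at most $0$ along $\mathcal W_k$.*

*Proof.* Using étale coordinates, assume $\mathcal V=\mathbb A^r$ and $h(x)=0$. For large $N$, let $\mathcal C$ be an irreducible component of the cylinder of sections with $h\equiv0\bmod t^N$. Its codimension is at most $Nr$.

Suppose the image of $\mathcal C$ in $\mathcal U_k$ has closure of codimension $i>0$. Dilate the smooth locus of that closure. In coordinates, this substitutes $z_j=tz_j'$ for $j\le i$. The Jacobian has order $i$, and a dense open part of $\mathcal C$ lifts to a cylinder whose codimension is smaller by $i$. Repeating, we reach $\mathcal U'\to\mathcal U$, of Jacobian order at most $Nr$, on which the cylinder dominates the special fibre. Thus $h'=h/t^N$ is regular on $\mathcal U'$.

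Choose a general $x_1\in\mathcal C$. The Jacobian ideal of $h$ contains a fixed power $t^{N_0}$. So there are tangent vectors $\eta_j$ at $x_1$, divisible by $t^{N-N_0}$, with $dh(\eta_j)=t^Ne_j$. In coordinates put $\psi(\lambda)=x_1+\sum\lambda_j\eta_j$. For $N>2N_0$,
$$h\psi(\lambda)\equiv h(x_1)+t^N\lambda\pmod{t^{N+1}}.$$
This irreducible family passes through $x_1$, so it lies in $\mathcal C$. It lifts through the dilatations over a dense open set of $\lambda\in\mathbb A^r_k$. Hence $h'$ is smooth somewhere on $\mathcal U'_k$.

Take for $\mathcal W$ the smooth part of a fibre of $h'$ through such a point. The order in question is the Jacobian order minus $Nr$. ∎

**Proposition 3.2.** *Let a chart $\mathcal U$ of $J^\circ$ map to a chart $\mathcal V$ of $M^\circ$. Arbitrarily close to the image of any section of $\mathcal U$, there is $s\in\mathcal V(O)$ such that*
$$a(\mathcal U)\ge a(\mathcal V)+c(s).$$

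*Proof.* Apply Lemma 3.1. The top exterior power of the stable Hodge lattice has order at most $a(\mathcal U)-a(\mathcal V)$ on $\mathcal W$. Since $\mathcal W$ has a section, the torsor $\operatorname{Pic}^d$ over $s$ is trivial. By the Néron mapping property, the top Néron differential is regular on $\mathcal W$. The same order is therefore at least $c(s)$. ∎

### 3.2. Constant torsors

The local ring of $\mathcal U_E$ along its special fibre has ramification index one and separable residue field over that of $E$. So, after shrinking, $S$ induces a $G$-torsor on $(\mathcal U_E)_K$ with inertia $G$. Its quotient by $P$ is obtained by adjoining $t^{1/e}$.

Suppose this torsor becomes *constant* on a chart $\mathcal U\to\mathcal U_E$, meaning that it is pulled back from a $G$-extension $K'/K$. Let $O'$ be the ring of integers of $K'$. Normalize $\mathcal V_E$ in the finite étale cover defined by $(S\otimes K')/G$, and apply Néron smoothening [BLR, §3.1, §3.6]. After shrinking, $\mathcal U$ then maps to a chart $\mathcal V$ with an equivariant morphism $\mathcal V\otimes O'\to S$.

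Boundary coordinates pull back to constants times units. So at each section $s$ of $\mathcal V$, with $\Lambda=s^*\Omega_{\mathcal V/O}$, we obtain equivariant inclusions
$$\Omega_S\otimes O'\subset\Omega_S(\log\Delta)\otimes O'\subset\Lambda\otimes O'.\tag{3.1}$$
The first two lattices have indices $a(\mathcal V)$ and $a(\mathcal V)-\delta$ in the third.

If $P=1$, the torsor is already constant on $\mathcal U_E$. Otherwise we must estimate the cost of making it constant.

Let $W$ be a simple $\mathbb F_p[\tau]$-module quotient of $P$. Put $\Phi=(W\otimes_{\mathbb F_p}K(t^{1/e}))^\tau$, and let $\Phi_j$ be the lattice of elements of pole order at most $j$. The graded pieces have dimension at most one. After shrinking, the $W$-torsor has an equation
$$y-\operatorname{Fr}(y)=\phi,\qquad\phi\in\mathcal O(\mathcal U_E)\otimes_O\Phi_j,$$
with $j=j_W>0$ minimal. Put $\ell_W=\dim\Phi_j/\Phi_{j/p}$. Divisibility of $j$ by $p$ is understood in $\mathbb Z_{(p)}$.

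**Lemma 3.3.**

1. *At some section of $\mathcal U_E$, the torsor is a field extension $K'/K$ with the following property. For every $W$, the corresponding upper ramification break $u_W$ equals $j_W$ if $p\nmid j_W$, and is at least $j_W-1$ otherwise.*
2. *If $P=\bigoplus W$ is elementary abelian, the torsor becomes the constant torsor $K'$ on a chart $\mathcal U\to\mathcal U_E$ with $a(\mathcal U)\le A(E)+\ell$, where $\ell=\sum\ell_W$.*
3. *If $\dim W=1$, then $u_W\in\frac1{p-1}\mathbb Z$ and $\ell_W\le\lceil u_W\rceil$.*

*Proof.* (1) Write $\phi(x)=\sum\phi_i(x)t^{-i}$. The reduced Artin–Schreier equation has coefficient $\sum_r\phi_{p^ri}^{1/p^r}$ at each $i>0$ prime to $p$. If $p\nmid j$, it suffices that $\phi_j(x)\neq0$. If $p\mid j$, minimality says that $\phi_j$ is not a $p$-th power on the special fibre. There are then two cases.

- If $j>1$, take $i=j-1$. The coefficient $\phi_{j-1}$ depends on the first jet of $x$ through $d\phi_j\ne0$. The other terms depend only on $x\bmod t$.
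- If $j\le1$, take $i=j/p^r$ prime to $p$. The $p^r$-th power of the reduced coefficient is $\phi_j$ plus a $p$-th power.

Either way the reduced coefficient is generically non-zero. So, for a general jet, all the $W$-torsors are non-trivial. The monodromy group is then $G$ by the Frattini argument.

(2) Apply Lemma 3.1 to the map
$$\mathcal U_E\times\prod\Phi_{j/p}\to\prod\Phi_j,\qquad(x,y)\mapsto\phi(x)-y+\operatorname{Fr}(y).$$
Its fibres are generically étale over $\mathcal U_E$, and the torsor is constant on them. Its derivative in $y$ has determinant of order $\ell$, which gives the bound.

(3) The pole orders in $\Phi$ form a coset of $\mathbb Z$ in $\frac1{p-1}\mathbb Z$. So $\ell_W\le\lceil j\rceil$. If $p\mid j$, then $j/p$ is itself a positive pole order, and $\ell_W\le\lceil j\rceil-1$. ∎

**Lemma 3.4.** *In the situation of (3.1), let $P$ be elementary abelian of order $p$ or $p^2$, and let $u$ be the largest upper break of $K'/K$. Then*
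$$a(\mathcal V)-\delta\ge D(\theta)\,\frac{1+u}{p}$$
*for some $\theta\in kP$. If $G^u=\langle\sigma_0\rangle$ has order $p$, we may take $\theta=1-\sigma_0$. Otherwise $\theta$ generates the augmentation ideal of every quotient of $P$ of order $p$.*

*Proof.* Let $N\subset\Lambda\otimes O'$ be the logarithmic lattice. Filter its reduction $V(C)$ by the valuations of lifts in $\Lambda\otimes O'$. The jumps are non-negative and sum to the index. It suffices to find $\theta$ raising this filtration by $\rho=(1+u)/p$.

Choose a uniformizer $z$ of $O'$ that is a $\tau$-eigenvector, and put $\varpi=z^e$. Choose $1\ne\sigma_0\in G^u$ and a complement $P'$ to $\langle\sigma_0\rangle$. For $\sigma\in\Sigma=P'\cup\{\sigma_0\}$, put
$$d_\sigma=\prod_{\sigma'\in\Sigma\setminus\{\sigma\}}(\sigma\varpi-\sigma'\varpi).$$
If $|P|=p$, then $v(d_1)=\rho$. If $|P|=p^2$, with breaks $u'\le u$, then
$$v(\sigma\varpi-\varpi)=\frac{1+u'}{p^2}\quad(1\neq\sigma\in P'),\qquad v(\sigma_0\varpi-\varpi)=\frac{1+u'}{p^2}+\frac{u-u'}p.$$
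In both cases $v(d_\sigma)\le v(d_1)=\rho$. Let $\theta$ be the reduction of $\sum(d_1/d_\sigma)\sigma$.

A $\tau$-eigenvector $\nu\in N$ has the form $z^i\nu_0$, with $\nu_0$ primitive in $\Lambda\otimes O'$. Then $\nu_0$ is $\tau$-invariant, so it lies in $\Lambda\otimes O[\varpi]$. Divided differences of integral polynomials are integral. Hence
$$z^i\sum(d_1/d_\sigma)\,\sigma\nu_0$$
has valuation at least $v(\nu)+\rho$. It lies in $N$ and lifts $\theta\bar\nu$, as required.

If $|G^u|=p$, the valuations above give $\theta=1-\sigma_0$. Otherwise the leading coefficient of $\sigma\varpi-\varpi$ defines an injective homomorphism $\chi:P\to k$. As a functional, $\theta$ kills $1$ and $\chi$, but not $\chi^p$. Every non-zero homomorphism $P\to\mathbb F_p$ equals $\alpha\chi+\beta\chi^p$ with $\beta\neq0$. This proves the last claim. ∎

## 4. Examples

### 4.1. Elliptic tails

**Proposition 4.1.** *Assume $p\ne2,3$. The loci $Z_2$ and $Z_6$ are non-empty, of codimensions two and three. Each point of $Z_2$ lies on the centre of an exceptional divisor with $A\le1$. Each point of $Z_6$ lies on the centre of one with $A\le2/3$.*

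*Proof.* Let $C=T\cup C'$, with elliptic tail $T$ attached at $o$. If both curves are smooth, the fibre of $J_S$ is a product of Picard varieties, and $\mathcal O_T(jo)$ is fixed by $\operatorname{Aut}(T,o)$ for every $j$. This gives non-emptiness.

Let $\tau$ be an elliptic tail automorphism of order $n$ fixing $(C,I)$. Formally, $J_S$ is the product of a toric variety with trivial action and a linear representation of $\tau$ [CMKV, §7.4, Case 2].

Suppose $T$ is smooth and $\tau$ acts on $\Omega_{T,o}$ by $\zeta$. The cotangent directions on which $\tau$ can act non-trivially are
$$\Omega_{T,o}\otimes\Omega_{C',o},\qquad H^0(\omega_T^2),\qquad H^1(\mathcal O_T)^\vee=H^0(\omega_T).$$
They correspond to smoothing the node, deforming the tail, and deforming the sheaf. The eigenvalues are $\zeta,\zeta^2,\zeta$.

If $T$ is nodal, then $n=2$. There are again exactly two eigenvalues $-1$, one from the attaching node and one from the sheaf.

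At a general point of the fixed locus, take the weighted blow-up with weights $(1,1)$ for $n=2$, or $(1,2,1)$ for $n=6$. The exceptional divisor $F$ has log discrepancy $2$ or $4$, and $n\mid e_F$. Now apply (1.1). ∎

**Remark 4.2.** In [CMKV, §7.4, Case 2-i], the action on the tangent space of $\operatorname{Pic}(T)$ is computed by pull-back, while the action on $T\operatorname{Def}_C$ is by push-forward. This produces the type $\frac16(1,2,5)$. The correct type is $\frac16(1,2,1)$, which is not canonical. The next example confirms the value $2/3$ without using eigenvalues.

### 4.2. Cusps

**Proposition 4.3.** *There is a divisor $E$ over $\bar J$ with $A(E)\le2/3$ if $p\neq2,3$, with $A(E)\le0$ if $p=3$, and with $A(E)<0$ if $p=2$. In particular, Theorem B holds.*

*Proof.* Let $C_0$ be a general integral curve of arithmetic genus $g$ with one cusp. A vector field on $C_0$ has at most a double pole, at a general point, on the normalization. The latter has genus at least two, so the vector field vanishes.

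The miniversal base $Y$ is therefore smooth, and étale over $\overline{\mathcal M}_g$ away from the cuspidal locus. It is smooth over the Weierstrass deformation space of the cusp, whose data are as follows.

| | Parameters | Cuspidal locus | Discriminant, up to a unit | $c_4$, up to a unit |
|---|---|---|---|---|
| $p\ne2,3$ | $a_4,a_6$ | $a_4=a_6=0$ | $4a_4^3+27a_6^2$ | $a_4$ |
| $p=3$ | $a_2,a_4,a_6$ | $a_2=a_4=0$ | $a_4^3+a_2^3a_6-a_2^2a_4^2$ | $a_2^2$ |
| $p=2$ | $a_1,a_3,a_4,a_6$ | $a_1=a_3=0$ | $a_3^4+a_1^3a_3^3+a_1^4(a_4^2+a_1a_3a_4+a_1^2a_6)$ | $a_1^4$ |

The cuspidal locus has codimension two, so $K_Y=13\lambda_Y-2\delta_Y$. Blow it up, and let $F$ be the preimage of the exceptional divisor in the relative $\operatorname{Pic}^d$. The discriminant has order $\mu=2,3,4$ along $F$ in the three cases, and the $j$-invariant has positive order.

After an extension, the cubic thus acquires good reduction by a substitution
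$$x=z^2x'+\cdots,\qquad y=z^3y'+\cdots,\qquad v(z)=\mu/12.$$
This weighted blow-up produces the stable model. It has an elliptic tail, whose node has thickness $\mu/12$. The local generator of the dualizing sheaf is $z^{-1}$ times a generator on the tail. So the stable Hodge lattice has index $\mu/12$ in the Hodge lattice of $Y$. Comparing the two generators of $14\lambda-2\delta$ gives
$$1+\operatorname{ord}_F(\text{stable form})=2+14\frac\mu{12}-2\Big(\mu-\frac\mu{12}\Big)=2-\frac{2\mu}3.$$
Conclude by (1.1). ∎

## 5. The universal compactified Jacobian

Throughout this section $p\ne2,3$, and $E$ is a divisor over $\bar J$ with inertia group $G=P\rtimes\langle\tau\rangle$.

### 5.1. Tame inertia

**Proposition 5.1.** *Suppose $P=1$, $\tau\ne1$ and $A(E)\le1$. Then $\tau$ is an elliptic tail automorphism of order $2$, $4$ or $6$. Moreover $A(E)\ge2/3$, and $A(E)=1$ unless the order is $6$.*

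*Proof.* Let $\tau t^{1/e}=\zeta t^{1/e}$. An eigenvalue $\zeta^{ea}$, with $0\le a<1$, has *exponent* $a$. The *age* is the sum of the exponents. An equivariant sublattice of $\Lambda\otimes O'$ has index at least the age of its reduction. Proposition 3.2 and (3.1) therefore give, for the curve $C$ at a general point of the centre,
$$1\ge A(E)\ge\operatorname{age}H^0(\omega_C)+\max\{\operatorname{age}V(C)+\delta,\ \operatorname{age}H^0(\Omega_C\otimes\omega_C)\}.\tag{5.1}$$

Each eigenspace of $H^0(\omega_C)$ has a basis with linearly independent squares: take a basis dual to evaluation at suitable points. So an exponent $a$ of $H^0(\omega_C)$ contributes at least $3a$ to (5.1) if $a<1/2$, and at least $a$ otherwise.

The space $H^0(\omega_C)$ is built from $H^1(\Gamma)$ and from the holomorphic forms on each orbit of components. By rationality of characters, the eigenvalues on $H^1(\Gamma)$ form full sets of primitive roots of unity. The same holds for the eigenvalues on each other piece together with their inverses.

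*Step 1: every non-zero exponent has denominator $2$, $3$, $4$ or $6$.* Suppose another denominator $n$ occurs. For each reduced fraction $a<1/2$ with denominator $n$, either $a$ or $1-a$ occurs. If $a>1/6$, this contributes more than $1/2$. Unless $n=8,10,12$, there are two such numerators:

- for $n$ odd, $(n-1)/2$ and a power of $2$ in $(n/6,n/3]$;
- for $n\equiv2\bmod4$, the numbers $n/2-2$ and $n/2-4$;
- for $4\mid n$, the number $n/2-1$ and the odd one of $n/4+1$, $n/4+2$.

For $n=8,10,12$, inequality (5.1) leaves only the pairs $\frac18(1,5)$, $\frac1{10}(1,7)$, $\frac1{12}(1,7)$, occurring on one orbit of components. The product of the two eigenforms is then non-zero. Its exponent makes the total exceed $1$.

*Step 2: there is exactly one non-zero exponent.* There is at least one, since $\tau$ is tame and acts faithfully on the generalized Jacobian. Each contributes at least $1/2$, with equality only for $1/2$ and $1/6$. If there were two, then $\delta=0$ and $C$ would be smooth. Since $g\ge3$, there would also be an invariant form. Multiplying by it gives a further exponent in $V(C)$, contradicting (5.1).

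Call the unique non-zero exponent $a$. Its denominator is $e$.

*Step 3: $e=2$.* By (5.1), $\tau$ fixes a divisor of $S$. Smooth curves with an involution whose quotient has genus $g-1$ exist only for $g=3$, and they depend on three parameters. So the fixed divisor is a boundary divisor. The only automorphism at a general point of a boundary divisor is the elliptic tail involution. Here (5.1) gives $A(E)=1$.

*Step 4: $e=3,4,6$.* Now $\tau$ acts trivially on $H^1(\Gamma)$ and preserves each component of positive genus. By stability it fixes the dual graph. Hence it acts on just one component, of some genus $h$, with quotient of genus $h-1$. Riemann–Hurwitz forces $h=1$.

Suppose this component carries at least two branches of nodes. Then $e\ne6$, since an automorphism of order six has only one fixed point. Its space $V_v$ contains the exponents $a$ and $\{2a\}$. So (5.1) gives $A(E)\ge2a+\{2a\}+\delta>1$.

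Thus the component is a tail, and $A(E)\ge2a+\{2a\}$. This leaves $a=1/4$ and $a=1/6$, with lower bounds $1$ and $2/3$. ∎

### 5.2. Wild inertia

**Theorem 5.2.** *If $P\neq1$, then $A(E)>1$.*

*Proof.* Suppose $A(E)\le1$. Corollary 2.3 gives $a(\mathcal V_E)\ge\delta$. By Proposition 3.2 and (1.2), arbitrarily close to the image of any section of $\mathcal U_E$ there is a curve with
$$f+\epsilon\le12A(E)\le12.\tag{5.2}$$

Take the section of Lemma 3.3(1). The formula for the Swan conductor gives
$$f\ge n(P)+\int_0^\infty n(G^x)\,dx.\tag{5.3}$$
So $n(P)<12$. The representation defining $n$ is faithful, by Lemma 2.4, and has rational character. A non-abelian $p$-group, or an element of order $p^2$, would force $n(P)\ge p(p-1)\ge20$. Hence either $|P|=p\le11$, or $P=(\mathbb Z/5)^2$.

Apply Lemma 3.3(2), and let $C$ be the stable reduction at a section of the new chart. Inequalities (5.2) and (5.3) hold near this section too. Proposition 3.2 and Lemma 3.4 give
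$$A(E)\ge D(\theta)\frac{1+u}p+\frac{f+\epsilon}{12}-\ell.\tag{5.4}$$
The curves in (5.2) and (5.4) may differ. However, they share $K'$, the $G$-curve $C$, $\delta$ and $f$, and we use only lower bounds on $\epsilon$ that hold for both.

*Case 1: $|P|=p$.* We have
$$f\ge(p-1)(1+u),\qquad\ell\le\lceil u\rceil,\qquad1+u\ge\lceil u\rceil+\frac1{p-1}.$$
Put $\gamma=D(\theta)/p+(p-1)/12$, which exceeds $1$ by Lemma 2.4. Then (5.4) gives
$$A(E)\ge\frac{p}{p-1}\gamma-1+\frac\epsilon{12}.$$
Unless $P$ acts only on one special tail, Lemma 2.4 gives $\gamma\ge27/14$. Since $p\le11$, this yields $A(E)>1$.

In the remaining case $p=5$ and $\gamma\ge23/15$. So $A(E)\ge(11+\epsilon)/12>1$ by Lemma 1.1.

*Case 2: $P=(\mathbb Z/5)^2$.* Here $n(P)=8$, so the non-trivial part of the representation is the sum of two rational irreducibles. Their kernels $P'$ and $P''$ each have $n=4$. By Lemma 2.4, $P=P'\times P''$, with each factor acting only on its own special tail. In particular $\delta>0$, so $\epsilon>1$ and $f<11$.

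Suppose $G^u$ is one of the two factors. Then both factors are normal in $G$, and the breaks $u'<u$ lie in $\frac14\mathbb Z$. By (5.3), $f\ge8+4u'+4u\ge11$, a contradiction.

Hence $G^u$ acts on both tails, and $\theta$ acts on each as a generator of the augmentation ideal. As in Lemma 2.4, $D(\theta)\ge9$. Also $f\ge8(1+u)$, so $u<1/2$, and (5.4) gives
$$A(E)\ge\tfrac{37}{15}(1+u)-\ell.$$

If $P$ is a reducible $\tau$-module, Lemma 3.3(3) gives $u=1/4$ and $\ell\le2$. Thus $A(E)\ge13/12$.

If $P$ is irreducible, then $\tau$ exchanges the two factors, and its eigenvalues are primitive eighth roots of unity. The pole orders in $\Phi$ form the set $\frac18+\frac12\mathbb Z$ or $\frac38+\frac12\mathbb Z$. Since $u<1/2$, Lemma 3.3(1) leaves $j=1/8$, $3/8$ or $5/8$. In each case $\ell=1$, so again $A(E)>1$. ∎

### 5.3. Singularities of $\bar J_{d,g}$

*Proof of Theorem A.* The $\mathbb Q$-Gorenstein property was shown in §1.1. Let $E$ be exceptional with $A(E)\le1$. Its inertia is non-trivial because $J_S$ is terminal, and it is tame by Theorem 5.2. By Proposition 5.1, $A(E)\ge2/3$ and the centre of $E$ lies in $Z_2$. If $A(E)<1$, the centre lies in $Z_6$. Proposition 4.1 gives the reverse inclusions and shows that the value $2/3$ is attained. ∎

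### 5.4. Birational geometry of $\bar J_{d,g}$

For $p\neq2,3$ and $g\ge3$, pseudostable curves form a smooth proper Deligne–Mumford stack. Replacing elliptic tails by cusps defines a morphism $\rho:\overline{\mathcal M}_g\to\overline{\mathcal M}^{ps}_g$. It is an isomorphism away from $\Delta_1$, and
$$\rho^*\lambda=\lambda+\delta_1,\qquad\rho^*\delta=\delta+11\delta_1$$
(see [HH], [CTV], and compare §4.2).

*Proof of Corollary C.* The cuspidal locus has codimension two, and the fibres of $\bar J^{ps}_{d,g}$ have dimension $g$. So, outside codimension two, this space is the complement in $\bar J$ of $\pi^{-1}(\Delta_1)$. Its canonical class is therefore the pull-back of $14\lambda-2\delta$ from $\overline{\mathcal M}^{ps}_g$. Its log discrepancies are
$$A^{ps}(E)=A(E)+8\delta_1(E).$$

Let $E$ be exceptional over $\bar J^{ps}_{d,g}$. If $A(E)>1$, there is nothing to prove. Otherwise, either $E$ is a divisor of $\bar J$ over $\Delta_1$, or it is as in Proposition 5.1. In both cases $\delta_1(E)\ge1/6$ and $A(E)\ge2/3$. Hence $A^{ps}(E)\ge2$. ∎

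*Proof of Corollary D.* Every prime divisor of $\bar J^{ps}_{d,g}$ is a divisor of $\bar J$. So the given form is regular in codimension one on $\bar J^{ps}_{d,g}$, and it extends by Corollary C. The proofs of [CMKV, Cor. C, Cor. D] use canonicity only through this extension property. ∎

## Appendix A. Wild quotients of normal crossing pairs

We assume $p\ge5$ and use the terminology of Section 2. The *lexicographic order* of a stable complete flag is taken in an adapted basis, with the last basis vector largest.

**Lemma A.1.**

(a) *Goodness passes to subgroups. It also passes to $V$ from an associated graded or a subquotient of $V$.*

(b) *Let $Q\triangleleft P$, let $V'$ be good for $P/Q$, and let $z$ be a $Q$-trace on a $P$-module $V''$. Suppose that $z$ is split and $P$-invariant, or that it has squarefree lexicographic leading monomial for a $P$-stable flag. Then $V'\oplus V''$ is good.*

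(c) *For $Q\ne1$, the trace $\sum_{\sigma\in Q}X_\sigma^2$ on $kQ/\mathrm{socle}$ has squarefree leading monomial for every $Q$-stable flag.*

(d) *Faithful permutation modules are good.*

*Proof.* (a) A trace for a group is a trace for each subgroup. A module degenerates to its associated graded, and splitness of the trace of a fixed polynomial is an open condition.

(b) Write $z=\operatorname{Tr}_QR''$, and let $z'=\operatorname{Tr}_{P/Q}R'$ be split. Then
$$\operatorname{Tr}_P(R'R'')=\sum_{\sigma\in P/Q}\sigma R'\cdot\sigma z.$$
In the first case this is $z'z$. In the second, its leading term in the variables of $V''$ is $z'\operatorname{in}(z)$.

(c) This is the quadric $\sum\phi(\sigma)^2$ on the functions $\phi:Q\to k$ of sum zero. Its radical is the line of constants. The dual flag starts with that line, followed by a homomorphism $\chi:Q\to k$. We have $\sum\chi(\sigma)^2=0$, because $p\ge5$. So the largest variable is absent, and the next one occurs but is not squared.

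(d) Enlarge $P$ to a Sylow subgroup of the symmetric group, and treat each orbit $\Omega$ separately. Let $\Omega'$ be its set of blocks of size $p$. The quotient $k^\Omega/k^{\Omega'}$ is a sum of modules as in (c). The product of their quadrics is an invariant split trace for $(\mathbb Z/p)^{\Omega'}$. Conclude by (a), (b) and induction. ∎

**Proposition A.2.** *Let a $p$-group $P$ act faithfully on a smooth variety $S$, preserving a simple normal crossing divisor $\Delta$. Suppose the fibre of $\Omega_S(\log\Delta)$ is good at every fixed closed point. Let $w$ be a divisorial valuation with inertia group $P$. Then its log discrepancy satisfies $A_{S,\Delta}(w)\ge\mathfrak d$, with $\mathfrak d$ as in (1.1) for $S\to S/P$.*

A further tame quotient does not change $\mathfrak d$. So the inequality also holds for any inertia group with Sylow $p$-subgroup $P$.

*Proof.* Local equations of boundary components in one orbit have equal valuation. Adjoin their ratios. This equivariant log étale modification preserves smoothness and the logarithmic cotangent bundle. We may therefore assume that $P$ preserves each boundary component through a closed point $y$ of the centre of $w$.

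Choose coordinates $x_i,u_j$ at $y$, with $\Delta=\{\prod u_j=0\}$. Let $V$ be the logarithmic cotangent space, with basis $X=(dx_i,\,d\log u_j)$. For a monomial $M$, put
$$s_M=\sum_{\sigma\in P}M\big(\sigma x_i-x_i,\ \sigma u_j/u_j-1\big)\in\mathcal O_{S,y}.$$
The definition of the different gives $w(\operatorname{Tr}\phi)\ge w(\phi)+\mathfrak d$ for every rational function $\phi$. Expanding $s_M$ gives a sum of terms $\pm x^au^{-b}\operatorname{Tr}(x^{a'}u^b)$. Hence $w(s_M)\ge\mathfrak d$.

Identify $x_i$ with $dx_i$. Modulo the $u_j$, the function $s_M$ has order at least $\deg M$, and its term of that degree is
$$\bar s_M=\sum_\sigma M(\sigma X-X).$$
Every trace $\sum_\sigma R(X+(\sigma X-X))$ lies in the ideal generated by the $\bar s_M$. Since $V$ is good, some product of $p-1$ of the $\bar s_M$ lies outside $\mathfrak n^{[p]}$. If $s$ is the corresponding product of the $s_M$, then
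$$\phi=s\prod_ju_j^{p-1}\notin\mathfrak m_y^{[p]}.$$
By Fedder's criterion, the pair $(S,\frac1{p-1}\operatorname{div}\phi)$ is $F$-pure at $y$. It is therefore log canonical there [HW, Thm. 3.3]. Consequently
$$A_S(w)\ge\frac{w(\phi)}{p-1}\ge\mathfrak d+w(\Delta).\qquad∎$$
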